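\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\N{\mathbb{N}}
\newcommand\cc{\mathfrak{c}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Cond{\operatorname{Cond}}
\newcommand\Aff{\operatorname{Aff}}
\newcommand\Tot{\operatorname{Tot}}
\newcommand\Hm{H_{\mathrm{m}}}
\newcommand\AM{\mathrm{AM}}
\newcommand\disc{\mathrm{d}}

\begin{document}

\title[Automatic measurability of cocycles]{Automatic measurability of cocycles and the concrete Moore--Schmidt conjecture}
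\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the concrete Moore--Schmidt conjecture of Jamneshan and Tao for all free measure-preserving Borel actions of second countable locally compact abelian groups. It is true for countable groups, false for properly ergodic flows, and independent of ZFC for the circle acting on itself. We also show it is consistent that, for every Polish module over such a group, the lowest non-vanishing Moore cohomology group agrees with the cohomology of the underlying discrete group. This is a theorem of ZFC in degree one, and fails in degree two under the continuum hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The concrete Moore--Schmidt conjecture}

Let a discrete group $\Gamma$ act on a probability space $X=(X,\Sigma_X,\mu)$ by bimeasurable measure-preserving bijections $T^\gamma$. Let $K$ be a compact Hausdorff abelian group, equipped with the Baire $\sigma$-algebra (the one generated by the characters $\hat k\in\hat K$). A \emph{concrete $K$-valued cocycle} is a family of measurable maps $\rho_\gamma\colon X\to K$ such that each of the identities
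$$\rho_{\gamma_1\gamma_2}=\rho_{\gamma_1}\circ T^{\gamma_2}+\rho_{\gamma_2}$$
holds almost everywhere. It is a \emph{concrete coboundary} if there is a measurable $F\colon X\to K$ such that each of the identities $\rho_\gamma=F\circ T^\gamma-F$ holds almost everywhere. Concrete cocycles modulo concrete coboundaries form the group $H^1(\Gamma,L^0(X;K))$, where $L^0(X;K)$ consists of the measurable maps modulo almost everywhere equality.

When $\Gamma$ is countable, $X$ is standard and $K$ is metrizable, Moore and Schmidt \cite[Theorem 4.3]{MS} proved that a cocycle is a coboundary as soon as its image under every character is one. Jamneshan and Tao \cite{JT} removed all three hypotheses, at the price of replacing $L^0(X;K)$ by the group $\Cond(K)$ of \emph{abstract} measurable maps. By their conditional Pontryagin duality \cite[Proposition 3.2, Theorem 3.6]{JT} one has
\begin{equation}\label{cond}
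\Cond(K)=\Hom(\hat K,L^0(X;\T)),\qquad \T\coloneqq\R/\Z,
\end{equation}
and $\Cond(K)=L^0(X;K)$ when $K$ is metrizable. Their main result \cite[Theorem 1.6]{JT} is that a class in $H^1(\Gamma,\Cond(K))$ vanishes if its image in $H^1(\Gamma,\Cond(\T))$ under every character does. They conjectured that the price need not be paid.

\begin{conjecture}[Concrete Moore--Schmidt conjecture {\cite[Conjecture 6.1]{JT}}]\label{conj}
For every compact Hausdorff abelian group $K$, a concrete $K$-valued cocycle $\rho$ is a concrete coboundary if and only if $\langle\hat k,\rho\rangle$ is a concrete coboundary for all $\hat k\in\hat K$.
\end{conjecture}

They also suggested that the answer might depend on the axioms of set theory. Some freeness hypothesis is needed in any case.\footnote{Let $\Z/2\Z$ act trivially on $[0,1]$, take $K=\T^{[0,1]}$, and let $\rho_1(x)\coloneqq(\frac12 1_{x=y})_{y\in[0,1]}$. Every character of $\rho_1$ vanishes almost everywhere, but $\rho_1$ vanishes nowhere, while all coboundaries vanish almost everywhere.} Our first result decides the conjecture for the free actions of classical abelian ergodic theory, and confirms their suggestion.

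Throughout the paper, the \emph{random model} is any model obtained by adding at least $\aleph_\omega$ random reals to a model of $\mathrm{ZFC}+\mathrm{GCH}$. No large cardinals are involved. We write $G_\disc$ for a topological group $G$ regarded as a discrete group.

\begin{theorem}[Concrete Moore--Schmidt theorem]\label{concrete}
Let $G$ be a second countable locally compact abelian group with a free Borel action on a standard Borel space $X$, preserving a probability measure $\mu$. Give $X$ the $\mu$-completed $\sigma$-algebra, and consider Conjecture \ref{conj} for the action of $G_\disc$ on $X$.
\begin{itemize}
\item[(i)] If $G$ is countable, then the conjecture is true.
\item[(ii)] If $G$ is uncountable and $\mu$ is not concentrated on countably many orbits, then the conjecture is false.
\item[(iii)] If $G$ is uncountable and $\mu$ is concentrated on countably many orbits (which forces $G$ to be compact), then the conjecture is false under the continuum hypothesis, and true in the random model.
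\end{itemize}
In case \textup{(i)}, and in case \textup{(iii)} in the random model, the natural map
$$H^q(G_\disc,L^0(X;K))\to H^q(G_\disc,\Cond(K))$$
is an isomorphism for all $q\geq1$ and all compact Hausdorff abelian $K$.
\end{theorem}

Thus the conjecture fails for an irrational linear flow on $\T^2$, and is independent of ZFC for the circle acting on itself.

\subsection{Automatic measurability}

One might hope that the abstract formalism, which never refers to points, is immune to such phenomena. It turns out that they reappear one degree higher, as part of a general question about Polish modules.

Let $G$ be a second countable locally compact group and let $A$ be a Polish $G$-module, that is to say a Polish abelian group with a continuous action of $G$ by automorphisms. Moore \cite{Moore} defined cohomology groups $\Hm^q(G,A)$ using Borel cochains. Forgetting measurability gives a comparison map
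\begin{equation}\label{comparison}
\Hm^q(G,A)\to H^q(G_\disc,A).
\end{equation}
It is rarely onto; for instance $\R$ has many discontinuous homomorphisms to $\T$. But in this example the coefficients have cohomology in a lower degree, and one can ask whether that is the only obstruction.

\begin{definition}[Automatic measurability]
For $n\geq0$, let $(\AM_n)$ be the following statement: if $G$ is a second countable locally compact abelian group, and $A$ is a Polish $G$-module with $\Hm^q(G,A)=0$ for all $0\leq q<n$, then \eqref{comparison} is an isomorphism in degree $n$.
\end{definition}

\begin{theorem}[Automatic measurability theorem]\label{auto}\
\begin{itemize}
\item[(i)] $(\AM_0)$ and $(\AM_1)$ are theorems of \textup{ZFC}.
\item[(ii)] Under the continuum hypothesis, $(\AM_2)$ is false.
\item[(iii)] In the random model, $(\AM_n)$ is true for every $n$.
\end{itemize}
\end{theorem}

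For a fixed $n$, the proof of (iii) needs only $\aleph_n$ random reals, so in degree two the smallest failure of the continuum hypothesis is enough. Commutativity of $G$ cannot be dropped; see Remark \ref{nonabelian}.

For the circle acting on itself we obtain the following. Let $\Aff\subset L^0(\T;\T)$ denote the module of affine functions $x\mapsto a+mx$, with $a\in\T$ and $m\in\Z$.

\begin{corollary}[Abstract cohomology of the circle]\label{circle}
Let $\T_\disc$ act by translation on $X=\T$ with Haar measure.
\begin{itemize}
\item[(i)] $H^1(\T_\disc,\Cond(K))=0$ for every finite abelian group $K$.
\item[(ii)] Under the continuum hypothesis, $H^2(\T_\disc,\Cond(\Z/2\Z))\neq0$.
\item[(iii)] In the random model, $H^q(\T_\disc,\Cond(K))=0$ for all $q\geq1$ and all finite abelian $K$. Moreover $H^q(\T_\disc,\Aff)\to H^q(\T_\disc,\Cond(\T))$ is an isomorphism for all $q$, so every abstract $\T$-valued cocycle, of any degree, is cohomologous to an affine one.
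\end{itemize}
\end{corollary}

For free actions of \emph{countable} abelian groups, the cohomology with coefficients in $\Cond(\Z/2\Z)$ vanishes in degrees two and higher \cite{FL,FM}. Corollary \ref{circle} shows that whether this survives for the full group of rotations is undecidable.

The closest earlier work is in degree one, and concerns the difference property of de Bruijn \cite{dB}. Under the continuum hypothesis, Sierpi\'nski \cite{Sier} constructed a set of reals, neither null nor conull, that differs from each of its translates by a null set. Laczkovich \cite{La1} proved the conjecture of Erd\H{o}s that a real function with measurable differences is the sum of a measurable function, an additive function, and a function whose differences vanish almost everywhere. He later showed \cite{La2} that sets like Sierpi\'nski's consistently do not exist; see also \cite{FuM}. Theorem \ref{auto}(i) and Corollary \ref{circle}(i) are close to the first theorem of Laczkovich, and the degree one case of Proposition \ref{null-random} below is close to the second. The higher degrees are what is new here, and already Conjecture \ref{conj} leads to degree two.

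Both consistency proofs rest on the fact that an element $s$ of an abelian group acts trivially on cohomology, through an explicit homotopy. When $s$ is a random real, this homotopy can be made to depend measurably on $s$. That controls the restriction of a cocycle to a small subgroup, and vanishing in lower degrees shows that the restriction loses no information. The idea of removing cohomology one degree at a time with ever larger families of generic reals comes from the work on derived limits in \cite{BL,BHL}. Our counterexamples adapt Sierpi\'nski's construction and the diagonal arguments familiar from the Whitehead problem \cite{Eklof}.

\subsection{Notation}

We write $\cc\coloneqq2^{\aleph_0}$. Functions on $X$ form a left $\Gamma$-module under $\gamma f\coloneqq f\circ T^{\gamma^{-1}}$, and concrete cocycles correspond to $1$-cocycles via $\gamma\mapsto\rho_{\gamma^{-1}}$. We use inhomogeneous cochains $C^q(\Gamma,A)$, with coboundary $\delta$ and cocycles $Z^q(\Gamma,A)$. A module is \emph{acyclic} if its cohomology vanishes in all positive degrees. See \cite{Brown} for group cohomology and \cite{Kechris} for descriptive set theory.

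\section{Some homological algebra}

We first record two standard facts about an abelian group $\Gamma$ and a $\Gamma$-module $A$. The first is immediate from the Lyndon--Hochschild--Serre spectral sequence.

\begin{lemma}[Restriction]\label{restrict}
Let $\Lambda\leq\Gamma$, and suppose that $H^q(\Lambda,A)=0$ for $0\leq q<n$. Then $H^q(\Gamma,A)=0$ for $0\leq q<n$, and the restriction $H^n(\Gamma,A)\to H^n(\Lambda,A)$ is injective.
\end{lemma}

The second is the shuffle formula of Eilenberg and Mac Lane \cite{EM}. For $c\in C^{p+q}(\Gamma,A)$, let $c^{p,q}(s_1,\dots,s_p;g_1,\dots,g_q)$ be the sum of the values of $c$ on all shuffles of $(s_1,\dots,s_p)$ with $(g_1,\dots,g_q)$, each taken with its sign. If $d$ and $\delta$ denote the coboundary operators in the $s$ and $g$ variables, then for $c\in C^{p+q-1}(\Gamma,A)$ one has
\begin{equation}\label{shuffle}
(\delta c)^{p,q}=d\,c^{p-1,q}+(-1)^p\,\delta\,c^{p,q-1},
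\end{equation}
where terms with a negative index are omitted. In particular, if $c\in Z^n(\Gamma,A)$ with $n\geq1$ and $s\in\Gamma$, then
\begin{equation}\label{homotopy}
sc-c=\delta h_s,
\end{equation}
where $s$ acts on the values of $c$, and
$$h_s(g_1,\dots,g_{n-1})\coloneqq\sum_{i=0}^{n-1}(-1)^ic(g_1,\dots,g_i,s,g_{i+1},\dots,g_{n-1}).$$

Now let an arbitrary group $\Gamma$ act on a complete probability space $X$. Let $N(K)=N_X(K)$ be the module of maps $X\to K$ that vanish outside a null set. Such maps are measurable by completeness, and we do \emph{not} identify them with zero.

\begin{proposition}[Comparing concrete and abstract cohomology]\label{compare}
Suppose that $N(K)$ is acyclic for every compact Hausdorff abelian group $K$. Then $H^q(\Gamma,L^0(X;K))\to H^q(\Gamma,\Cond(K))$ is an isomorphism for all such $K$ and all $q\geq1$, and Conjecture \ref{conj} holds for this action.
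\end{proposition}

\begin{proof}
Let $L(K)$ be the module of all measurable maps $X\to K$, so that $L^0(X;K)=L(K)/N(K)$. By Pontryagin duality, $L(K)=\Hom(\hat K,L(\T))$. The group $N(\T)$ is divisible, so \eqref{cond} gives $\Cond(K)=L(K)/W$, where $W\coloneqq\Hom(\hat K,N(\T))$.

We claim that $W$ is acyclic. Take a resolution $0\to F_1\to F_0\to\hat K\to0$ by free abelian groups. By divisibility the sequence
$$0\to W\to\Hom(F_0,N(\T))\to\Hom(F_1,N(\T))\to0$$
is exact. The last two modules are products of copies of $N(\T)$, and hence acyclic. Thus $H^q(\Gamma,W)=0$ for $q\geq2$, while $H^1(\Gamma,W)$ is the cokernel of
$$\Hom(F_0,N(\T)^\Gamma)\to\Hom(F_1,N(\T)^\Gamma).$$
The group $N(\T)^\Gamma$ is also divisible, as one sees by composing with a map $\T\to\T$ that fixes $0$ and is a right inverse to multiplication by a given integer. So the cokernel vanishes, which proves the claim.

It follows that for $q\geq1$ the group $H^q(\Gamma,L(K))$ maps isomorphically onto both $H^q(\Gamma,L^0(X;K))$ and $H^q(\Gamma,\Cond(K))$, giving the first assertion. If all characters of a concrete cocycle are concrete coboundaries, then its class in $H^1(\Gamma,\Cond(K))$ vanishes by \cite[Theorem 1.6]{JT}, and hence so does its concrete class. The converse implication is trivial.
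\end{proof}

\begin{corollary}[Countable groups]\label{countable}
The conclusions of Proposition \ref{compare} hold for every free action of a countable group on a complete probability space.
\end{corollary}

\begin{proof}
A cocycle with values in $N(K)$ takes only countably many values, so all of them are supported on one invariant null set $Z$. Since the action on $Z$ is free, the submodule $K^Z$ of $N(K)$ is coinduced from the trivial subgroup, and so is acyclic.
\end{proof}

\section{Counterexamples to the concrete conjecture}

In this section $G$ and $X$ are as in Theorem \ref{concrete}, and $G$ is uncountable, so that $|G|=\cc$. We write $gx$ for $T^gx$. Call a set $E\subset X$, measurable or not, \emph{almost invariant} if $E\mathbin{\Delta}gE$ is null for each $g\in G$.

\begin{lemma}[A criterion for failure]\label{criterion}
Suppose that there are elements $g_\xi\in G$, $\xi<\cc$, with the following property. For any null sets $B_\xi$, $\xi<\cc$, there are an almost invariant set $E$ and points $x_\xi\notin B_\xi$ such that $x_\xi\in E$ and $g_\xi x_\xi\notin E$ for all $\xi$. Then Conjecture \ref{conj} fails for this action.
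\end{lemma}

\begin{proof}
Enumerate as $(f_\xi,Z_\xi)_{\xi<\cc}$ all pairs in which $Z_\xi$ is a Borel null set, and $f_\xi\colon X\to\T$ is a Borel function with $f_\xi\circ T^g=f_\xi$ almost everywhere for each $g$. Let $\mathcal A$ be the set of all families $\mathcal N=(N_g)_{g\in G}$ of null sets. For each $\mathcal N\in\mathcal A$, apply the hypothesis to
$$B_\xi\coloneqq N_{g_\xi}\cup Z_\xi\cup T^{-g_\xi}Z_\xi\cup\{f_\xi\circ T^{g_\xi}\neq f_\xi\}$$
to obtain a set $E_{\mathcal N}$, and put $u_{\mathcal N}\coloneqq\frac12 1_{E_{\mathcal N}}\colon X\to\T$. Define
$$\rho_g\coloneqq(u_{\mathcal N}\circ T^g-u_{\mathcal N})_{\mathcal N\in\mathcal A}\colon X\to\T^{\mathcal A}.$$
The cocycle identity holds everywhere. Each coordinate of $\rho_g$ vanishes almost everywhere. Hence $\rho_g$ is measurable, and each character of $\rho$ is a concrete coboundary, namely that of the zero function.

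Suppose that $\rho_g=F\circ T^g-F$ outside a null set $N_g$ for each $g$, with $F$ measurable. Let $\mathcal N\coloneqq(N_g)_{g\in G}$, and let $f$ be the coordinate of $F$ indexed by $\mathcal N$. Then
\begin{equation}\label{coordinate}
f(gx)-f(x)=u_{\mathcal N}(gx)-u_{\mathcal N}(x)\qquad\text{whenever }x\notin N_g.
\end{equation}
In particular $f\circ T^g=f$ almost everywhere for each $g$, so there is $\xi$ such that $f=f_\xi$ outside $Z_\xi$. Now take $g=g_\xi$ in \eqref{coordinate}, and let $x$ be the point $x_\xi$ chosen for $\mathcal N$. The left-hand side is $0$ and the right-hand side is $\frac12$, a contradiction.
\end{proof}

\begin{proposition}[Many orbits]\label{many}
If $\mu$ is not concentrated on countably many orbits, then Conjecture \ref{conj} fails for this action.
\end{proposition}

\begin{proof}
Embed $G_\disc$ in a divisible group, which is a direct sum of countable groups. Exactly $\cc$ of the coordinate projections are non-zero on $G$. Their kernels are proper subgroups $H_\xi<G$, $\xi<\cc$, and each $g\in G$ lies in all but finitely many of them. Choose $g_\xi\in G\setminus H_\xi$.

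The orbit equivalence relation is Borel, because the action is free and Borel. By hypothesis, the union $X_0$ of the null orbits is a Borel set of positive measure. A Borel subset of $X_0$ of positive measure meets uncountably many orbits, and hence $\cc$ many by Silver's theorem \cite{Silver}. So, given null sets $B_\xi$, we can recursively choose points $x_\xi\in X_0\setminus B_\xi$ in distinct orbits. Let $E\coloneqq\bigcup_\xi H_\xi x_\xi$. Then $x_\xi\in E$, and $g_\xi x_\xi\notin E$ by freeness. Each set $E\mathbin{\Delta}gE$ is contained in finitely many null orbits. Now apply Lemma \ref{criterion}.
\end{proof}

\begin{proposition}[The continuum hypothesis]\label{ch-concrete}
If $\cc=\aleph_1$, then Conjecture \ref{conj} fails for this action.
\end{proposition}

\begin{proof}
Write $G$ as the union of a strictly increasing chain of countable subgroups $H_\xi$, $\xi<\omega_1$, and choose $g_\xi\in H_{\xi+1}\setminus H_\xi$. Countable sets are null, since $\mu$ is invariant and all orbits are infinite. So, given null sets $B_\xi$, we can recursively choose
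$$x_\xi\notin B_\xi\cup\bigcup_{\eta<\xi}H_{\xi+1}x_\eta.$$
The sets $H_{\xi+1}x_\xi$ are then pairwise disjoint. Hence $E\coloneqq\bigcup_\xi H_\xi x_\xi$ contains $x_\xi$ but not $g_\xi x_\xi$. If $g\in H_\zeta$, then $g$ preserves $H_\xi x_\xi$ for all $\xi\geq\zeta$, so $E\mathbin{\Delta}gE$ is countable. Now apply Lemma \ref{criterion}.
\end{proof}

\begin{remark}
The last proof applies equally to an infinite ultraproduct over $\N$ of finite abelian groups, acting on its Loeb space. One only has to replace the Borel $\sigma$-algebra by the $\sigma$-algebra generated by the internal sets, which also has cardinality $\cc$.
\end{remark}

\section{Two properties of random reals}

Throughout this section $V$ is a model of $\mathrm{ZFC}+\mathrm{GCH}$, $\lambda\geq\aleph_\omega$, and $r=(r_\alpha)_{\alpha<\lambda}$ is generic over $V$ for the measure algebra of $(2^\omega)^\lambda$. For $R\subset\lambda$ in $V$ we write $r_R$ for the restriction of $r$ to $R$. We use the following standard facts \cite{Kunen,BJ}.
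\begin{itemize}
\item[(R1)] Cardinals are preserved. Every name for a real is equivalent to one of the form $F(r_C)$, where $C$ is countable and $F$ is a Borel function coded in $V$. Hence every sequence of $\kappa\geq\aleph_0$ reals in $V[r]$ lies in some $V[r_R]$ with $|R|\leq\kappa$.
\item[(R2)] The sequence $r_{\lambda\setminus R}$ is generic over $V[r_R]$ for the measure algebra of $(2^\omega)^{\lambda\setminus R}$.
\item[(R3)] If $E$ is a Baire set coded in $V$, then the Boolean value of ``$r\in E$'' is the class of $E$. In particular $r$ avoids $E$ if $E$ is null.
\item[(R4)] Every name for a null subset of $2^\omega$ is forced to lie in the section at $r_C$ of a null Borel set $D\subset(2^\omega)^C\times2^\omega$ coded in $V$, with $C$ countable.
\end{itemize}

The first lemma is a measurable selection theorem for uncountable systems of equations.

\begin{lemma}[Simultaneous selection]\label{selection}
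Let $\kappa<\aleph_\omega$ be an infinite cardinal. In $V[r]$, let $P$ be a non-empty standard Borel space and let $J$ be a set with $|J|\leq\kappa$. For each $j<\kappa$ let $u_j\subset J$ be finite and let $E_j\subset2^\omega\times P^{u_j}$ be Borel. Suppose that for every $\alpha<\kappa^+$ there is $(a_i)_{i\in J}\in P^J$ such that
$$(r_\alpha,(a_i)_{i\in u_j})\in E_j\quad\text{for all }j<\kappa.$$
Then there are Borel functions $f_i\colon2^\omega\to P$, $i\in J$, such that for each $j<\kappa$ one has $(t,(f_i(t))_{i\in u_j})\in E_j$ for almost every $t$.
\end{lemma}

\begin{proof}
Pulling back by a Borel surjection, we may assume that $P=2^\omega$, and we may also assume that $J\subset\kappa$. By (R1), the set $J$ and the sequence $(u_j,E_j)_{j<\kappa}$ are coded in some $V_1\coloneqq V[r_R]$ with $|R|\leq\kappa$. By (R2) we may regard $V_1$ as the ground model.

Some condition $p$ in the generic filter forces the hypothesis. It is represented by a Borel set depending on a countable set $C\subset\lambda\setminus R$ of coordinates. Fix $\alpha\in\kappa^+\setminus(R\cup C)$, and take names $\dot a_i$ which $p$ forces to solve the system at $r_\alpha$. By (R1) we can write $\dot a_i=F_i(r_\alpha,r_{C_i})$, where $F_i$ is Borel and coded in $V_1$, and $C_i\subset\lambda\setminus(R\cup\{\alpha\})$ is countable. In $V[r]$ define
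$$f_i(t)\coloneqq F_i(t,r_{C_i}).$$

Fix $j$, and let $C'\coloneqq C\cup\bigcup_{i\in u_j}C_i$. By (R3), the set of pairs $(t,z)\in2^\omega\times(2^\omega)^{C'}$ such that
$$z\in p\quad\text{and}\quad(t,(F_i(t,z_{C_i}))_{i\in u_j})\notin E_j$$
is null. By Fubini's theorem, its section at $z$ is null for all $z$ outside a null Borel set coded in $V_1$. The point $r_{C'}$ avoids this null set, and lies in $p$. This is the required conclusion for $j$.
\end{proof}

The second lemma is a form of Fubini's theorem for families of null sets that need not be measurable in the parameter. Its proof is a standard isomorphism-of-names argument.

\begin{lemma}[Interchanging null sets]\label{fubini}
The following hold in $V[r]$.
\begin{itemize}
\item[(i)] A null subset of $2^\omega$ contains $r_\alpha$ for only countably many $\alpha$.
\item[(ii)] Let $\kappa<\aleph_\omega$ be an infinite cardinal, and let $N_{i,\alpha}\subset2^\omega$ be null for $i<\kappa$ and $\alpha<\kappa^{++}$. Then there are an uncountable set $I\subset\kappa^{++}$ and null sets $N_i$, $i<\kappa$, such that each $x\notin N_i$ lies in $N_{i,\alpha}$ for only countably many $\alpha\in I$.
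\end{itemize}
\end{lemma}

\begin{proof}
For (i), the set is contained in a null Borel set coded in some $V[r_C]$ with $C$ countable, and this omits $r_\alpha$ for all $\alpha\notin C$.

For (ii), choose in $V$ names for the $N_{i,\alpha}$ that are forced to be null, and take sets $D_{i,\alpha}$ and $C_{i,\alpha}$ as in (R4). Let $W_\alpha\coloneqq\bigcup_{i<\kappa}C_{i,\alpha}$, so that $|W_\alpha|\leq\kappa$. In $V$ we have $\kappa^{++}=(2^\kappa)^+$. By the $\Delta$-system lemma there are $\kappa^{++}$ indices $\alpha$ for which $W_\alpha=R\sqcup T_\alpha$, where the $T_\alpha$ are pairwise disjoint and have the same cardinality $\tau\leq\kappa$. Fix bijections $e_\alpha\colon\tau\to T_\alpha$, and use them to regard $D_{i,\alpha}$ as a null Baire subset of $(2^\omega)^R\times(2^\omega)^\tau\times2^\omega$. There are at most $2^\kappa$ sequences of length $\kappa$ of such sets. So there is an uncountable set $I$ of these indices on which $D_{i,\alpha}=D_i$ is independent of $\alpha$, for every $i$. Thus
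$$N_{i,\alpha}\subset\{x:(r_R,r\circ e_\alpha,x)\in D_i\}\qquad(\alpha\in I).$$

Let $N_i$ be the set of $x$ for which $D_i(x)\coloneqq\{t:(r_R,t,x)\in D_i\}$ is not null. By Fubini's theorem and (R3), $N_i$ is null. Let $x\notin N_i$, and choose a countable $C$ with $x\in V[r_{R\cup C}]$. Then $D_i(x)$ is a null Baire set coded in this model. If $\alpha\in I$ and $T_\alpha\cap C=\emptyset$, then $r\circ e_\alpha\notin D_i(x)$ by (R2) and (R3), and so $x\notin N_{i,\alpha}$. Only countably many of the disjoint sets $T_\alpha$ meet $C$, giving the claim.
\end{proof}

Finally, let $G$ be any non-discrete second countable locally compact group in $V[r]$. There is a Borel isomorphism $\phi\colon2^\omega\to G$ carrying the product measure to a measure equivalent to Haar measure \cite[17.41]{Kechris}. We fix one, and put
\begin{equation}\label{salpha}
s_\alpha\coloneqq\phi(r_\alpha).
\end{equation}
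Both lemmas then hold with $G$ and $s_\alpha$ in place of $2^\omega$ and $r_\alpha$.

\section{Proof of the concrete Moore--Schmidt theorem}

\begin{proposition}[Null-supported cocycles in the random model]\label{null-random}
In the random model, let $G$ be an infinite compact metrizable abelian group acting on itself by translation, and let $K$ be a compact Hausdorff abelian group. Then $H^q(G_\disc,N_G(K))=0$ for all $q\geq0$.
\end{proposition}

\begin{proof}
Write $N\coloneqq N_G(K)$. With $s_\alpha$ as in \eqref{salpha}, let $\Gamma_n$ be the subgroup of $G$ generated by $\{s_\alpha:\alpha<\aleph_{2n+1}\}$. By Lemma \ref{restrict} it suffices to prove that
\begin{equation}\label{claim}
H^q(\Gamma_n,N)=0\quad\text{for }0\leq q\leq n,
\end{equation}
which we do by induction on $n$. The group $\Gamma_0$ is not null, by Lemma \ref{fubini}(i). A non-zero $\Gamma_0$-invariant function is non-zero on a whole coset of $\Gamma_0$, and so cannot lie in $N$. This gives the case $n=0$.

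Assume \eqref{claim} for some $n$. By Lemma \ref{restrict}, it is enough to show that every $c\in Z^{n+1}(\Gamma_{n+1},N)$ restricts to a coboundary on $\Gamma_n$. Let $\kappa\coloneqq\aleph_{2n+1}$, so that $|\Gamma_n|\leq\kappa$ and $s_\alpha\in\Gamma_{n+1}$ for all $\alpha<\kappa^{++}$. By \eqref{homotopy} there are cochains $h_\alpha\in C^n(\Gamma_n,N)$ such that
\begin{equation}\label{pointwise}
c(\vec g)(x-s_\alpha)-c(\vec g)(x)=(\delta h_\alpha)(\vec g)(x)
\end{equation}
for all $\alpha<\kappa^{++}$, all $\vec g\in\Gamma_n^{n+1}$ and \emph{all} $x\in G$. Apply Lemma \ref{fubini}(ii) to the supports of the functions $h_\alpha(\vec u)$, $\vec u\in\Gamma_n^n$, to obtain an uncountable set $I$. Let $\mathcal U$ be an ultrafilter on $I$ containing all co-countable sets. Since $K$ is compact, we can define
$$h(\vec u)(x)\coloneqq\lim_{\alpha\to\mathcal U}h_\alpha(\vec u)(x).$$
By the choice of $I$, each function $h(\vec u)$ vanishes outside a null set. Thus $h\in C^n(\Gamma_n,N)$.

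Now fix $\vec g$ and $x$. The set of $s\in G$ with $c(\vec g)(x-s)\neq0$ is null, so by Lemma \ref{fubini}(i) it contains only countably many $s_\alpha$. Pointwise limits commute with sums and translations, and hence with $\delta$. Taking the limit of \eqref{pointwise} along $\mathcal U$, we conclude that $-c=\delta h$ on $\Gamma_n$, as required.
\end{proof}

We can now prove Theorem \ref{concrete}. Part (i) is a case of Corollary \ref{countable}, part (ii) is Proposition \ref{many}, and the negative half of (iii) is Proposition \ref{ch-concrete}.

For the positive half of (iii), delete the invariant null set formed by the null orbits; this changes neither $L^0(X;K)$ nor $\Cond(K)$. Each remaining orbit is a copy of $G$ carrying a finite non-zero invariant measure. So $G$ is compact, and each of these measures is a multiple of Haar measure. Hence $N_X(K)$ is a finite or countable product of copies of $N_G(K)$. It is acyclic by Proposition \ref{null-random}, and Proposition \ref{compare} completes the proof.

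\section{Proof of the automatic measurability theorem}

In this section we prove parts (i) and (iii) of Theorem \ref{auto}. We may assume that $G$ is not discrete, as otherwise every cochain is Borel.

Let $A$ be a Polish $G$-module, and give
$$\mathcal C^p(A)\coloneqq L^0(G^p;A)$$
the topology of convergence in measure on compact sets, with $\mathcal C^0(A)=A$. By \cite{Moore}, these are Polish groups, the coboundary operators $d\colon\mathcal C^p(A)\to\mathcal C^{p+1}(A)$ are continuous, and passing from Borel cochains to their classes identifies $\Hm^*(G,A)$ with the cohomology of this complex. We make $\mathcal C^p(A)$ into a Polish $G$-module by letting $G$ act \emph{on the values only}. Since $G$ is abelian, this action commutes with $d$.

\begin{lemma}[Adding parameters]\label{parameters}
If $\Hm^q(G,A)=0$, then $\Hm^q(G,\mathcal C^p(A))=0$ for all $p$.
\end{lemma}

\begin{proof}
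By Fubini's theorem, a $q$-cocycle with values in $\mathcal C^p(A)$ is the same as the class of a Borel map from $G^p$ to the closed subgroup $\mathcal Z\coloneqq\ker d$ of $\mathcal C^q(A)$. If $q=0$, then $\mathcal Z=0$. If $q\geq1$, then $d\colon\mathcal C^{q-1}(A)\to\mathcal Z$ is a continuous surjective homomorphism of Polish groups, and so has a Borel section \cite[12.17]{Kechris}. Composing with this section gives a primitive.
\end{proof}

For a subgroup $\Lambda\leq G$, always regarded as discrete, the map $d\colon A\to\mathcal C^1(A)$ induces a homomorphism
$$d_*\colon H^n(\Lambda,A)\to H^n(\Lambda,\mathcal C^1(A)).$$
The next proposition, a theorem of ZFC, uses it to recognize the measurable classes.

\begin{proposition}[A test for measurability]\label{test}
Let $n\geq1$. Suppose that $\Hm^q(G,A)=0$ and $H^q(\Lambda,\mathcal C^p(A))=0$ for all $0\leq q<n$ and $p\geq0$. Then the restriction map $\Hm^n(G,A)\to H^n(\Lambda,A)$ is injective, and its image is $\ker d_*$.
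\end{proposition}

\begin{proof}
Consider the double complex $D^{p,q}\coloneqq C^q(\Lambda,\mathcal C^p(A))$, with total differential $d+(-1)^p\delta$. For each $p$ the complex $D^{p,\bullet}$ has no cohomology in degrees below $n$. So, by the first spectral sequence of $D$, projection onto $D^{0,n}$ induces an isomorphism
$$\pi_1\colon H^n(\Tot D)\to\ker d_*.$$
For each $q$ the complex $D^{\bullet,q}$ is a product of copies of $\mathcal C^\bullet(A)$, and also has no cohomology in degrees below $n$. So, by the second spectral sequence, projection onto $D^{n,0}$ induces an injection
$$\pi_2\colon H^n(\Tot D)\to\Hm^n(G,A).$$

If $c$ is a Borel cochain on $G$, then $c^{p,q}(\,\cdot\,;\vec g)$ is Borel for each $\vec g\in\Lambda^q$. By \eqref{shuffle}, the map $c\mapsto(c^{p,q})_{p,q}$ is a chain map into $\Tot D$. It induces $\sigma\colon\Hm^n(G,A)\to H^n(\Tot D)$ with $\pi_2\sigma=\mathrm{id}$. As $\pi_2$ is injective, $\sigma$ is bijective. Finally $\pi_1\sigma$ is the restriction map, and the claim follows.
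\end{proof}

We now prove Theorem \ref{auto}(iii). Fix a countable dense subgroup $\Lambda_0$ of $G$. For $n\geq1$, let $\Lambda_n$ be generated by $\Lambda_0$ and the elements $s_\alpha$, $\alpha<\aleph_n$, of \eqref{salpha}. Thus $|\Lambda_n|\leq\aleph_n$. We prove the following by induction on $n$; the case $\Gamma=G_\disc$ is $(\AM_n)$.

\begin{itemize}
\item[$(P_n)$] If $A$ is a Polish $G$-module with $\Hm^q(G,A)=0$ for $q<n$, and $\Lambda_n\leq\Gamma\leq G$, then $\Hm^n(G,A)\to H^n(\Gamma,A)$ is an isomorphism.
\end{itemize}

The statement $(P_0)$ says that $A^G=A^\Gamma$, which holds because $\Gamma$ is dense. Now let $n\geq1$, assume $(P_q)$ for all $q<n$, and let $A$ and $\Gamma$ be as in $(P_n)$. Write $\Lambda\coloneqq\Lambda_{n-1}$. By Lemma \ref{parameters} and the induction hypothesis,
$$H^q(\Lambda,\mathcal C^p(A))=0\quad\text{for all }q<n\text{ and }p\geq0.$$
Consider the maps
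$$\Hm^n(G,A)\to H^n(\Gamma,A)\to H^n(\Lambda,A).$$
The second is injective by Lemma \ref{restrict}. The composition is injective with image $\ker d_*$, by Proposition \ref{test}. It therefore suffices to show that the restriction to $\Lambda$ of every $c\in Z^n(\Gamma,A)$ represents a class in $\ker d_*$.

For $s\in G$, consider the system of equations
\begin{equation}\label{system}
s\,c(\vec g)-c(\vec g)=(\delta a)(\vec g),\qquad\vec g\in\Lambda^n,
\end{equation}
in the unknowns $a(\vec u)\in A$, $\vec u\in\Lambda^{n-1}$. There are at most $\aleph_{n-1}$ equations and unknowns. Each equation is a closed condition on $s$ and finitely many unknowns. By \eqref{homotopy} the system has a solution whenever $s\in\Gamma$, and in particular for $s=s_\alpha$ with $\alpha<\aleph_n$. Lemma \ref{selection}, with $\kappa=\aleph_{n-1}$, provides Borel functions $s\mapsto a(\vec u)(s)$ for which each equation in \eqref{system} holds for almost every $s$. They form a cochain $a\in C^{n-1}(\Lambda,\mathcal C^1(A))$, and \eqref{system} says precisely that $dc=\delta a$. This closes the induction, and proves Theorem \ref{auto}(iii). Note that Lemma \ref{selection} used only $\kappa^+$ of the random reals, and did not use GCH.

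For Theorem \ref{auto}(i), observe that $(P_0)$ holds in ZFC, and run the inductive step for $n=1$ and $\Gamma=G_\disc$. Now \eqref{system} has a single unknown $a$. Its solutions $(s,a)$ form a closed subset of $G\times A$ that projects onto $G$. The Jankov--von Neumann theorem \cite[18.1]{Kechris} gives a Haar measurable selection, which takes the place of Lemma \ref{selection}.

\begin{remark}[Non-abelian groups]\label{nonabelian}
Let $G=\mathrm{SU}(2)$ act on its Lie algebra $A$. Then $\Hm^*(G,A)=0$ by \cite[Theorem A]{AM}. Let $\partial$ be a non-zero derivation of the field $\R$, applied to the real and imaginary parts of matrix entries. Then $g\mapsto(\partial g)g^{-1}$ is a non-zero $1$-cocycle. It vanishes on the dense subgroup of matrices with algebraic entries, so it is not continuous, and hence not a coboundary. Thus the analogue of $(\AM_1)$ for non-abelian groups is false.
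\end{remark}

\section{The cohomology of the circle}\label{circle-sec}

We use three facts about Moore's theory. Short exact sequences of Polish modules give long exact sequences in $\Hm^*$ \cite{Moore}. For a Polish abelian group $K$, the module $L^0(G;K)$ with the \emph{translation} action has $\Hm^0=K$ and $\Hm^q=0$ for $q\geq1$ \cite{Moore}. Finally, for $q\geq1$ one has $\Hm^q(\T,\R)=0$, and $\Hm^q(\R,K)\cong H^q(B\R,K)=0$ when $K$ is countable and discrete \cite[Theorems A and E]{AM}. It follows that
\begin{equation}\label{meas-zero}
\Hm^*(\R,L^0(\R;K)/K)=0\quad\text{and}\quad\Hm^*(\T,L^0(\T;\R)/\R)=0
\end{equation}
in all degrees, for every countable discrete $K$. By Theorem \ref{auto}, the corresponding cohomology groups of $\R_\disc$ and $\T_\disc$ vanish in degrees $0$ and $1$, and in all degrees in the random model.

Let $K$ be finite. The integral homology of $\R_\disc$ in positive degrees consists of $\Q$-vector spaces, so $H^q(\R_\disc,K)=0$ for $q\geq1$. Also, as a module over $\Z\leq\R$, the group $L^0(\R;K)$ is coinduced, with invariants $L^0(\T;K)$. The Lyndon--Hochschild--Serre spectral sequence and the long exact sequence now give
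\begin{equation}\label{three}
H^q(\T_\disc,L^0(\T;K))\cong H^q(\R_\disc,L^0(\R;K))\cong H^q(\R_\disc,L^0(\R;K)/K)
\end{equation}
for $q\geq1$. This proves Corollary \ref{circle}(i) and the first assertion of Corollary \ref{circle}(iii). In Appendix \ref{appendix} we show that under the continuum hypothesis the middle group is non-zero for $q=2$ and $K=\Z/2\Z$. This gives Corollary \ref{circle}(ii) and, in view of \eqref{meas-zero}, Theorem \ref{auto}(ii).

It remains to treat $\T$-valued cocycles in the random model. Let $P\subset L^0(\T;\R)$ be the preimage of $\Aff$, so that we have an exact sequence
$$0\to P/\R\to L^0(\T;\R)/\R\to L^0(\T;\T)/\Aff\to0.$$
We need to show that the last module has no $\T_\disc$-cohomology in any degree. We already know this for the middle module, so it suffices to prove it for $P/\R$.

Let $M\coloneqq L^0(\R;\Z)/\Z$. Regard $f\in P$ as a periodic function on $\R$, and choose $a\in\R$ and $m\in\Z$ such that $f(x)-a-mx$ is integer valued. The class of this function in $M$ depends only on $f$, and is $\Z$-invariant. The resulting map $P\to M^{\Z}$ is equivariant, with kernel $\R$. It is onto: if $F\in L^0(\R;\Z)$ satisfies $F(x+1)-F(x)=-m$, then $F(x)+mx$ defines an element of $P$. Thus $P/\R\cong M^{\Z}$. Since $L^0(\R;\Z)$ is coinduced as a $\Z$-module, $H^q(\Z,M)\cong H^{q+1}(\Z,\Z)=0$ for $q\geq1$. Hence
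$$H^*(\T_\disc,P/\R)\cong H^*(\R_\disc,M)=0,$$
which completes the proof of Corollary \ref{circle}.

\begin{remark}
We have not been able to treat non-abelian Lie groups $G$ with finite coefficients $K$, and this appears to be much harder. The modules $L^0(G^p;K)$, $p\geq1$, with the diagonal action form a resolution of $K$ whose invariants compute $\Hm^*(G,K)\cong H^*(BG,K)$. So their acyclicity over $G_\disc$ would imply Milnor's conjecture \cite{Milnor} for $G$.
\end{remark}

\appendix

\section{A counterexample in degree two}\label{appendix}

Throughout this appendix $M\coloneqq L^0(\R;\Z/2\Z)$, with the translation action.

\begin{proposition}[An exotic $2$-cocycle]\label{exotic}
If $\cc=\aleph_1$, then $H^2(\R_\disc,M)\neq0$.
\end{proposition}

We will use the fact that $H^2(\Gamma,M)=0$ for every countable subgroup $\Gamma\leq\R$. Indeed, the orbit relation of $\Gamma$ is hyperfinite \cite{FL}; for a free action the group cohomology agrees with that of the orbit relation, and for a hyperfinite relation the latter vanishes in degrees two and higher \cite{FM}.

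\begin{lemma}[Extending $1$-cocycles]\label{extend}
Let $\Gamma$ be a countable $\Q$-subspace of $\R$ containing $\Q$.
\begin{itemize}
\item[(i)] A cocycle in $Z^1(\Gamma,M)$ that vanishes on $\Q$ is zero.
\item[(ii)] If $e\in\R\setminus\Gamma$, then some cocycle in $Z^1(\Gamma,M)$ does not extend to $\Gamma'\coloneqq\Gamma\oplus\Q e$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), let $z$ be such a cocycle. For $g\in\Gamma$ and $s\in\Q$ we have $sz(g)-z(g)=gz(s)-z(s)=0$. So $z(g)$ is $\Q$-invariant, and hence constant. Then $z$ is a homomorphism from a $\Q$-vector space to $\Z/2\Z$, and therefore vanishes.

For (ii), the restriction $Z^1(\Gamma',M)\to Z^1(\Gamma,M)$ is a continuous homomorphism of Polish groups, and is injective by (i). If it were onto, it would be a homeomorphism by the open mapping theorem. By Kronecker's theorem there are reals $t_n$ such that, modulo $1$, we have $t_ng\to0$ for all $g\in\Gamma$, and $t_ne\to\frac12$. A finite limit point $t$ of this sequence would satisfy $t\Q\subset\Z$ and $te\notin\Z$, which is impossible; so $|t_n|\to\infty$. Put
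$$F_n(x)\coloneqq\lfloor2t_nx\rfloor\bmod2.$$
The set on which $gF_n\neq F_n$ has period $1/|t_n|$ and density $2\operatorname{dist}(t_ng,\Z)$. Hence $gF_n-F_n\to0$ in $M$ for each $g\in\Gamma$, while $eF_n-F_n\to1$. Thus the coboundaries $\delta F_n$ tend to zero on $\Gamma$ but not on $\Gamma'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exotic}]
Write $\R$ as the union of a continuous increasing chain of countable $\Q$-subspaces $\Gamma_\alpha$, $\alpha<\omega_1$, with $\Gamma_0=\Q$ and $\Gamma_{\alpha+1}=\Gamma_\alpha\oplus\Q e_\alpha$. Enumerate $Z^1(\Q,M)$ as $\{y_\alpha:\alpha<\omega_1\}$. We recursively construct cocycles $c_\alpha\in Z^2(\Gamma_\alpha,M)$, each extending its predecessors, starting from $c_0\coloneqq0$ and taking unions at limit stages.

Suppose that $c_\alpha$ has been constructed. By Lemma \ref{extend}(i), there is at most one $b\in C^1(\Gamma_\alpha,M)$ with $\delta b=c_\alpha$ and $b|_\Q=y_\alpha$. If there is one, use Lemma \ref{extend}(ii) to choose $z_\alpha\in Z^1(\Gamma_\alpha,M)$ that does not extend to $\Gamma_{\alpha+1}$, and put $b_\alpha\coloneqq b+z_\alpha$. Otherwise let $b_\alpha$ be any primitive of $c_\alpha$; one exists because $H^2(\Gamma_\alpha,M)=0$. In either case $\delta b_\alpha=c_\alpha$. Extend $b_\alpha$ arbitrarily to a cochain $\tilde b_\alpha$ on $\Gamma_{\alpha+1}$, and set $c_{\alpha+1}\coloneqq\delta\tilde b_\alpha$.

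Let $c\in Z^2(\R_\disc,M)$ be the union of the $c_\alpha$, and suppose that $c=\delta\beta$. Since $c_0=0$, the restriction $\beta|_\Q$ is a cocycle, say $y_\alpha$. Then $\beta|_{\Gamma_\alpha}$ is the cochain $b$ considered at stage $\alpha$. But now $\tilde b_\alpha-\beta|_{\Gamma_{\alpha+1}}$ is a cocycle on $\Gamma_{\alpha+1}$ that extends $z_\alpha$, contrary to the choice of $z_\alpha$. So $c$ is not a coboundary.
\end{proof}

\end{document}
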